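\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}

\newcommand\clos[2]{{#1}\cdot{#2}}
\newcommand\ms[1]{\langle #1\rangle}
\newcommand\rto{\mathrel{\overset{*}{\to}}}
\DeclareMathOperator\mgu{mgu}
\DeclareMathOperator\lev{lev}

\begin{document}

\title{Single overlaps, maximal atoms and closures\\
in Boolean ring theorem proving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Single overlaps, maximal atoms and closures}
\institute{}
\maketitle

\begin{abstract}
The method of Kapur and Narendran proves first-order theorems by completing a
set of Boolean polynomials. Its critical pairs come from unifying products of
atoms. Problem~36 of the RTA list, posed in 1991, asks whether it is enough to
unify single atoms, and whether it is enough to unify maximal atoms. We show
that for the completion procedure, which may replace a critical pair by any of
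its normal forms, both answers are negative: under either restriction it can
stop on a finite, inter-reduced, unsatisfiable set without finding a
contradiction. We also show how to recover completeness. If an overlap
eliminates its atom from the premises altogether, then both restrictions can
be imposed at once, with arbitrary forward rewriting and with backward
rewriting under an encompassment condition. The proof carries the closure
orderings of Duarte and Korovin over to polynomials.
\end{abstract}

\section{Introduction}\label{sec:intro}

Written with exclusive-or and conjunction, a quantifier-free formula becomes a
polynomial, and every polynomial can serve as a rewrite rule for simplifying
the others. Hsiang~\cite{Hsiang} based a first-order proof procedure on this
observation. Kapur and Narendran~\cite{KN} gave another one, modelled on the
computation of Gr\"obner bases, and Bachmair and Dershowitz~\cite{BD} studied
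related inference systems. The expensive step in the Kapur--Narendran method
is the \emph{multiple overlap}: to superpose two monomials one must try every
way of pairing some atoms of the first with some atoms of the second.

In Problem~36 of the RTA list~\cite{RTA}, Zhang asks whether \emph{single}
overlaps are sufficient in this method, and whether unifications of
\emph{maximal} atoms are sufficient. For Hsiang's method the answers are
positive, by results of M\"uller and Socher-Ambrosius~\cite{MSA} and of
Zhang~\cite{Zhang}. The latter paper also proves the unrestricted
Kapur--Narendran method complete in the presence of reduction. Complete
calculi with other inference rules on polynomials were given by Wu and
Liu~\cite{WL98,WL00} and by Bachmair and Ganzinger~\cite{BG01}. To our
knowledge the two questions about the Kapur--Narendran procedure itself have
remained open.

We answer both in the negative. The cause is the interplay of inferences and
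simplification. Once some overlaps are omitted, a critical pair can have both
a useful normal form and the normal form $0$, and a procedure which picks the
second never sees the first. Our counterexamples use this freedom of choice,
and we prove that completeness returns if simplification is switched off, or
if the overlapped atom is eliminated before simplification starts.

The idea we borrow is due to Duarte and Korovin~\cite{DK}. They run the
Bachmair--Ganzinger model construction~\cite{BG94} on \emph{closures}, pairs
of a clause and a substitution, and let the ordering tell apart closures with
the same ground instance. For polynomials the gap between a closure and its
instance is wider than for clauses, since monomials can cancel under
instantiation. We order closures by what they contain before cancellation,
which yields a redundancy criterion for the repaired calculus. The same gap
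drives the counterexample for single overlaps, where rules whose ground
instances all vanish are used to divert the critical pairs to $0$.

Our contributions are as follows.
\begin{enumerate}
\item Incompleteness of the Kapur--Narendran procedure restricted to single
  overlaps (Theorem~\ref{th:single}).
\item Its incompleteness when restricted to overlaps on maximal atoms, even if
  maximality is required in only one premise (Theorem~\ref{th:max}).
\item Completeness under both restrictions, with maximality in one premise,
  when there is no simplification (Theorem~\ref{th:pure}).
\item A closure redundancy criterion which is complete for elimination of
  maximal atoms, and which covers all forward rewriting and encompassing
  backward rewriting (Theorems~\ref{th:main} and~\ref{th:rewriting}).
\end{enumerate}

Section~\ref{sec:prelim} describes the method and the closure ordering.
Section~\ref{sec:model} contains the model constructions, and
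Section~\ref{sec:red} deals with rewriting. The counterexamples are in
Section~\ref{sec:counter}, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Signatures are finite and contain a constant. Equality has no special status.
We write $X,Y$ for atoms, and take most general unifiers to be idempotent. A
\emph{monomial} is a finite set of atoms, written as a product, and a
\emph{polynomial} is a finite set of monomials, written as a sum. The empty
product is $1$ and the empty sum is $0$. Polynomials form the free Boolean ring
over the atoms, so $pp=p$ and $p+p=0$, and substitutions act as ring
homomorphisms. An \emph{interpretation} $I$ assigns $0$ or $1$ to each ground
atom. It satisfies $p$ if $I(p\theta)=0$ for every $\theta$ that grounds $p$.
Thus the polynomial $1$ is the contradiction.

An \emph{atom ordering} $\succ$ is a well-founded strict ordering on atoms that
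is stable under substitutions and total on ground atoms. Monomials are
compared by its multiset extension, and polynomials by the multiset extension
of that. These orderings are well-founded~\cite{DM}. We write $\ms m\sigma$ for
the multiset of all $X\sigma$ with $X\in m$, repetitions included. By stability,
\begin{equation}\label{eq:stable}
t\prec m \quad\text{implies}\quad \ms t\sigma\prec\ms m\sigma .
\end{equation}
The maximal monomials of a polynomial are its \emph{heads}. A polynomial with
exactly one head is \emph{oriented}.

We use the following formulation of the method of~\cite{KN}. Let $q\ne0$ have
heads $m_1,\dots,m_k$. A substitution $\sigma$ is a \emph{match} for $q$ if it
is injective on the atoms of each $m_i$ and the $m_i\sigma$ are pairwise
distinct. If moreover $h$ is a monomial disjoint from all $m_i\sigma$, and every
$h(m_i\sigma)$ occurs in $p$, then $q$ \emph{rewrites} $p$:
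\[ p\to p+h(q\sigma). \]
A set is \emph{inter-reduced} if no member rewrites another member.

\begin{lemma}\label{lem:step}
Let $\sigma$ and $h$ be as above. If $t\prec m_i$, then
$h(t\sigma)\prec h(m_i\sigma)$. Moreover $p\to p'$ implies $p'\prec p$, so
rewriting terminates.
\end{lemma}
\begin{proof}
Add $h$ to both multisets in~\eqref{eq:stable}. The larger one has no
repetitions, and deleting repetitions from the smaller one cannot increase it.
This proves the first claim. Hence a step removes from $p$ the maximal elements
among the $h(m_i\sigma)$, and every monomial it adds is below one of them.
\qed\end{proof}

There are three inference rules. Premises are renamed apart, and may be copies
of the same polynomial.
\begin{description}
\item[Overlap.] Let $m$ be a head of $p$ and $n$ a head of $q$. Let $\sigma$ be
the mgu of $k\ge1$ equations $X_i=Y_i$ with $X_i\in m$ and $Y_i\in n$. Derive
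the \emph{critical pair}
\[ (n\sigma\setminus m\sigma)\,(p\sigma)+(m\sigma\setminus n\sigma)\,(q\sigma). \]
\item[Idempotence.] If $X$ occurs in a head of $p$, derive $Xp$.
\item[Factoring.] If $\sigma$ is the mgu of some equations between atoms of $p$,
derive $p\sigma$.
\end{description}
The last two account for superposition with the ring laws. An overlap is
\emph{single} if $k=1$. It is \emph{half-maximal} if $m\sigma\cap n\sigma$
contains an atom that is maximal in at least one of $m\sigma$ and $n\sigma$.

The \emph{completion procedure} repeatedly takes an inference it has not yet
treated and rewrites the conclusion to some normal form. If that is not $0$, it
is added and the set is inter-reduced. The procedure stops when it obtains $1$
or when no inference is left.

\subsection*{Orderings on closures}

A \emph{closure} is a pair $\clos p\theta$ where $\theta$ grounds $p$. It is
\emph{true} in $I$ if $I(p\theta)=0$. The closures of a set are those of its
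members. The \emph{level} $\lev(\clos p\theta)$ is the greatest $X\theta$ such
that $X$ occurs in $p$. If $p$ has no atoms, the level is a symbol $\bot$ placed
below all atoms.

\begin{example}
Let $p=P(x)+P(y)+Q$, let $\theta$ send $x$ and $y$ to a constant $o$, and let
$P(o)\succ Q$. Then $p\theta=Q$, but $\clos p\theta$ has level $P(o)$.
\end{example}

For a monomial $m$, let $\gamma(m)$ be the number of symbol occurrences in $m$
minus the number of distinct variables in $m$. The \emph{key} of $m$ under
$\theta$ is the pair $(\ms m\theta,\gamma(m))$, and keys are compared
lexicographically. We put $\clos p\theta\succ\clos q\rho$ if the multiset of
keys of the monomials of $p$ under $\theta$ is greater than that of $q$ under
$\rho$. As in~\cite{DK}, the second component of a key makes the more general of
two expressions the smaller one.

\begin{lemma}\label{lem:order}
\begin{enumerate}
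\item The ordering on closures is well-founded.
\item If $\clos q\rho\prec\clos p\theta$, then
  $\lev(\clos q\rho)\preceq\lev(\clos p\theta)$.
\item If $q\prec p$ and $\theta$ grounds both, then
  $\clos q\theta\prec\clos p\theta$.
\item If $\sigma$ is injective on the atoms of $m$, then
  $\gamma(m\sigma)\ge\gamma(m)$, and the inequality is strict unless $m\sigma$
  is a variant of $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lexicographic and multiset extensions preserve well-foundedness, which
gives~1. For~2, every key of $\clos q\rho$ is at most some key of
$\clos p\theta$, and a smaller multiset of ground atoms cannot have a greater
maximum. Item~3 follows from~\eqref{eq:stable}, since common monomials have
equal keys. For~4, let $|s|$ be the size of a term $s$ and $\nu(s)$ its number
of variables. Then
$\gamma(m\sigma)-\gamma(m)\ge\sum_x(|x\sigma|-\nu(x\sigma))\ge0$, where $x$
ranges over the variables of $m$. The sum is positive if some $x\sigma$ is not
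a variable. Otherwise the size is unchanged, and the number of variables drops
unless $\sigma$ merely renames them.
\qed\end{proof}

\section{Model construction}\label{sec:model}

An overlap cancels one monomial of each premise. The following rules cancel
every occurrence of an atom.
\begin{align*}
&\text{Elimination}\quad\frac{p\qquad q}{f'g+fg'}
&&\text{Self-elimination}\quad\frac{p}{(f+1)g}
\end{align*}
Here we choose a non-empty set of atoms in each premise, $\sigma$ is the mgu
which makes all chosen atoms equal to one atom $X$, and $Y\sigma\not\succeq X$
for every atom $Y$ of a premise that was not chosen. We write $p\sigma=Xf+g$
and $q\sigma=Xf'+g'$, where $X$ does not occur in $f,g,f',g'$. Only maximal
atoms are unified, and no products are.

The rules are sound, since the conclusions equal $f'(p\sigma)+f(q\sigma)$ and
$(f+1)(p\sigma)$. They are a form of Boole's elimination of a variable, and we
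do not claim them as new: see~\cite{BG01,WL98} for rules of this kind. What we
add is the redundancy criterion below.

\subsubsection{Closure redundancy}

A closure \emph{follows from} a set of closures if it is true whenever they all
are. A polynomial is \emph{closure redundant} in $N$ if each of its closures
follows from smaller closures of $N$. This is the definition of~\cite{DK},
applied to our ordering. For inferences we can be more generous. An inference
with conclusion $H$ is \emph{closure redundant} in $N$ if each closure
$\clos H\theta$ follows from closures of $N$ of level at most
$\lev(\clos H\theta)$.

A \emph{derivation} is a sequence of sets $N_0,N_1,\dots$ such that $N_{i+1}$
consists of consequences of $N_i$, and every member of $N_i\setminus N_{i+1}$
is closure redundant in $N_{i+1}$. Put $N_*=\bigcup_iN_i$ and
$N_\infty=\bigcup_i\bigcap_{j\ge i}N_j$. The derivation is \emph{fair} if every
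elimination and self-elimination inference from $N_\infty$ is closure redundant
in $N_*$.

\begin{lemma}\label{lem:persist}
Let $X$ be a ground atom. If the closures of $N_\infty$ of level below $X$ are
true in $I$, then so are the closures of $N_*$ of level below $X$. The same
holds with the bound on levels omitted on both sides.
\end{lemma}
\begin{proof}
Otherwise take a minimal false closure $\clos p\theta$ of $N_*$ within the
bound. Then $p\notin N_\infty$, so $p$ is deleted at some step, and
$\clos p\theta$ follows from smaller closures of $N_*$. These are within the
bound by Lemma~\ref{lem:order}(2), so they are true, a contradiction.
\qed\end{proof}

\begin{theorem}\label{th:main}
In a fair derivation from an unsatisfiable set $N_0$, some $N_i$ contains~$1$.
\end{theorem}
\begin{proof}
Suppose $1\notin N_*$. We define $I$ by recursion on ground atoms. Put $I(X)=1$
if some closure of $N_\infty$ of level $X$ is false when $X$ is given the value
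$0$ and the smaller atoms are given their values in $I$. Otherwise put
$I(X)=0$. We show by induction on the level that all closures of $N_\infty$ are
true. By Lemma~\ref{lem:persist}, $I$ is then a model of $N_0$.

At level $\bot$ the only possible polynomial is $0$. Consider a level $X$. If
$I(X)=0$, the claim holds by the definition of $I$. So let $I(X)=1$, let
$\clos p\theta$ be a closure responsible for this, and let $\clos q\theta$ be
any closure of $N_\infty$ of level $X$. After renaming $p$ and $q$ apart we may
use one substitution for both.

Choose in $p$ and $q$ the atoms that $\theta$ maps to $X$. All other atoms are
mapped below $X$, so by stability this choice gives a self-elimination
inference from $p$ and an elimination inference from $p$ and $q$. In both,
$\sigma\theta=\theta$, and the conclusion $H$ contains only images of atoms that
were not chosen. Hence $\lev(\clos H\theta)\prec X$. By fairness, the induction
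hypothesis and Lemma~\ref{lem:persist}, we get $I(H\theta)=0$.

Write $p\theta=Xf_0+g_0$ and $q\theta=Xf'_0+g'_0$, where $X$ does not occur in
the coefficients. We have shown that
\[ I\bigl((f_0+1)g_0\bigr)=0 \qquad\text{and}\qquad I(f'_0g_0+f_0g'_0)=0 . \]
By the choice of $p$ we have $I(g_0)=1$, so the first equation gives
$I(f_0)=1$. The second then gives $I(f'_0+g'_0)=0$. As $I(X)=1$, this says that
$\clos q\theta$ is true.
\qed\end{proof}

\subsubsection{Critical pairs without simplification}

If nothing is ever rewritten, the original rules can be restricted as well.
The argument follows the idea of Hsiang's N-strategy and its
refinements~\cite{Hsiang,MSA,Zhang}: one premise of each overlap is a monomial.

\begin{theorem}\label{th:pure}
Suppose that $N$ contains, up to renaming, the conclusions of all idempotence
and factoring inferences and of all single half-maximal overlaps from $N$. If
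$1\notin N$, then $N$ is satisfiable.
\end{theorem}
\begin{proof}
By recursion on ground atoms $Z$, put $I(Z)=0$ exactly if $N$ has a closure
$\clos n\theta$ such that $n$ is a monomial, $Y\theta=Z$ for some $Y\in n$, and
$\theta$ maps the other atoms of $n$ to atoms below $Z$ with value $1$.

Suppose that some closure $\clos p\theta$ of $N$ is false. Choose it so as to
minimise, lexicographically, the number of monomials of $p$, the number of
atoms of $p$, and the number of pairs $(t,X)$ of a monomial and an atom of $p$
with $X\notin t$. Let $m$ be a head of $p$.

\smallskip\noindent\textbf{Case 1.} $I(X\theta)=0$ for some $X\in m$.
Take $n$ and $Y$ responsible for this, renamed apart from $p$, and let
$\sigma=\mgu(X,Y)$. This gives a single overlap, and $Y\sigma$ is maximal in
$n\sigma$. Its conclusion is $h\,((p+m)\sigma)$ with
$h=n\sigma\setminus m\sigma$. It has fewer monomials than $p$. It is false under
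$\theta$, because $I(h\theta)=1$ and $I(m\theta)=0$.

\smallskip\noindent\textbf{Case 2.} $I(m\theta)=1$ and $p$ has a monomial
$t\ne m$. As $m$ is maximal, there is an $X\in m\setminus t$. Then $Xp$ is false
under $\theta$. Either it has fewer monomials than $p$, or it has equally many,
the same atoms, and fewer pairs of the kind counted.

\smallskip\noindent\textbf{Case 3.} $I(m\theta)=1$ and $p=m$. Here $m\ne1$. The
greatest atom of $m\theta$ has value $1$, so by the definition of $I$ it is the
image of at least two atoms of $m$. Factoring them gives a monomial with fewer
atoms that is false under $\theta$.

\smallskip\noindent Each case contradicts minimality.
\qed\end{proof}

\section{Redundancies}\label{sec:red}

\subsection*{Forward and backward rewriting}

A step $p\to p+h(q\sigma)$ is \emph{encompassing} if one of the following holds.
\begin{enumerate}
\item[(a)] There is no head $m$ of $q$ such that $h(m\sigma)$ is both a head of
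  $p$ and a variant of $m$.
\item[(b)] $\sigma$ is injective on the atoms of $q$, and $q\sigma\prec p$.
\end{enumerate}
This is the counterpart for polynomials of encompassment
demodulation~\cite{DK}. For example, let $P(x)\succ Q\succ R$. Then $P(x)+Q$
rewrites $P(o)+R$ by a step of type~(a), although the instance $P(o)+Q$ is
greater than the polynomial being rewritten.

\begin{theorem}\label{th:rewriting}
\begin{enumerate}
\item If $N$ rewrites the conclusion of an inference, in any number of
  arbitrary steps, to $0$ or to a member of $N$, then the inference is closure
  redundant in $N$.
\item If $q$ rewrites $p$ to $p'$ by an encompassing step, then $p$ is closure
  redundant in $\{q,p'\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider a step $p\to p'=p+h(q\sigma)$ and a closure $\clos p\theta$, with
$\theta$ extended to ground any new variables. This closure follows from
$\clos{p'}\theta$ and $\clos q{\sigma\theta}$. By Lemmas~\ref{lem:step}
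and~\ref{lem:order}(3) we have $\clos{p'}\theta\prec\clos p\theta$. Every
monomial $t$ of $q$ satisfies $t\preceq m$ for a head $m$ of $q$, and then
\[ \ms t\sigma\theta\preceq\ms m\sigma\theta\subseteq\ms{h(m\sigma)}\theta . \]
So neither $\clos{p'}\theta$ nor $\clos q{\sigma\theta}$ has a greater level
than $\clos p\theta$. Part~1 follows by induction on the number of steps.

For part~2 it remains to show $\clos q{\sigma\theta}\prec\clos p\theta$.
Assume~(a), and let $m$ be a head of $q$. If $h\ne1$, or if $h(m\sigma)$ is not
a head of $p$, then the key of $m$ under $\sigma\theta$ is below a key of
$\clos p\theta$ already in its first component. Otherwise $m\sigma$ is a
monomial of $p$ and not a variant of $m$, and Lemma~\ref{lem:order}(4) applies.
Thus every key of $\clos q{\sigma\theta}$ is strictly below some key of
$\clos p\theta$. Now assume~(b). By Lemma~\ref{lem:order}(4), each key of
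$\clos q{\sigma\theta}$ is at most the corresponding key of
$\clos{q\sigma}\theta$, and $\clos{q\sigma}\theta\prec\clos p\theta$ by
Lemma~\ref{lem:order}(3).
\qed\end{proof}

A prover based on the elimination rules may therefore normalise a new
polynomial in any way before keeping it. The encompassment condition concerns
only polynomials that have already been kept.

\subsection*{Reduction by the premises}

To relate elimination to critical pairs, and later to check the
counterexamples, we need to turn ring identities into rewrite sequences. An
\emph{$N$-summand} is an expression $h(q\sigma)$, where $q\in N$ is oriented with
head $m$, $\sigma$ is a match for $q$, and $h$ is a monomial disjoint from
$m\sigma$. Its \emph{top} is $h(m\sigma)$.

\begin{lemma}\label{lem:peel}
Let $P=Q+s_1+\dots+s_k$, where the $s_i$ are $N$-summands whose tops are
pairwise distinct and do not occur in $Q$. Then $P\rto Q$ using $N$.
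\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, each $s_i$ consists of its top and of monomials below
it. Take an $s_i$ whose top is maximal among the tops. That monomial occurs
neither in another $s_j$ nor in $Q$, so it occurs in $P$. Hence $P\to P+s_i$,
and we continue by induction on $k$.
\qed\end{proof}

The next lemma is the calculation behind Buchberger's product criterion.

\begin{lemma}\label{lem:parents}
Let $p=Xf+g$ and $q=Xf'+g'$ be oriented, with heads $Xu$ and $Xv$, where $X$
does not occur in $u,v,f,g,f',g'$. Suppose that no atom of $u$ occurs in $f'$
and no atom of $v$ occurs in $f$. Then $p$ and $q$ rewrite their critical pair
$vp+uq$ to $f'g+fg'$.
\end{lemma}
\begin{proof}
Since $f'p+fq=f'g+fg'$, we have
\begin{equation}\label{eq:parents}
vp+uq=(f'g+fg')+\sum_{t'\in f',\ t'\ne v}t'p+\sum_{t\in f,\ t\ne u}tq .
\end{equation}
The tops $Xut'$ and $Xvt$ contain $X$, so they do not occur in $f'g+fg'$. Within
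each sum they are distinct. If $ut'=vt$, then $v\subsetneq t'$ because $u$ and
$v$ are disjoint, and this contradicts the maximality of $Xv$. Now apply
Lemma~\ref{lem:peel}.
\qed\end{proof}

Under these hypotheses, elimination is an overlap followed by particular
rewrite steps. We now show what happens when other steps may be taken instead.

\section{Counterexamples}\label{sec:counter}

Fix one of the two classes of overlaps, single or half-maximal. A set $N$ is
\emph{closed} if $N$ can rewrite to $0$ the conclusion of every overlap of this
class, and of every idempotence and factoring inference, with premises in $N$.
It is \emph{stuck} if in addition it is finite and inter-reduced and contains
neither $0$ nor $1$. Started on a stuck set, the restricted procedure can treat
every inference, add nothing, and stop. So an unsatisfiable stuck set proves
incompleteness.

Our rules will mostly be \emph{triangular products}
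\[ p=(X_1+\ell_1)\cdots(X_k+\ell_k),\qquad k\ge1 . \]
Here the \emph{pivots} $X_i$ are distinct atoms, each $\ell_i$ is a sum of atoms
below $X_i$ and possibly $1$, and no pivot occurs in any $\ell_j$. Such a
product is oriented. Its head is $X_1\cdots X_k$, and no other monomial of it
contains all the pivots.

\begin{lemma}\label{lem:product}
A triangular product $p$ rewrites each of its multiples to $0$. In particular,
a non-zero multiple of $p$ has a monomial containing the head of $p$.
\end{lemma}
\begin{proof}
From $(X_i+\ell_i+1)(X_i+\ell_i)=0$ we get $X_ip=(\ell_i+1)p$. So every multiple
of $p$ has the form $Kp$ with $K$ free of pivots. Expand $K$ into monomials and
apply Lemma~\ref{lem:peel}, with the identity as the match.
\qed\end{proof}

The next lemma lets us check inter-reduction piece by piece.

\begin{lemma}\label{lem:tags}
Let $N=N_1\cup\dots\cup N_k$ be closed and unsatisfiable, where $k\ge2$ and each
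$N_i$ is stuck. Then there is an unsatisfiable stuck set $N'$, obtained from
$N$ by giving the predicates additional arguments.
\end{lemma}
\begin{proof}
Let $o$ be a constant of the signature and $\xi$ a new variable. The
\emph{tag} $\tau_i$ is the $k$-tuple with $o$ in position $i$ and $\xi$
elsewhere. Form $N'$ by appending $\tau_i$ to the arguments of every atom in
$N_i$. Order the new atoms by their old parts, and if these are identical, by
any well-founded, stable and ground-total ordering on the added arguments.
Atoms with equal tags then compare as before.

Put $\tau_*=(o,\dots,o)$, which is an instance of every tag. The ground
instances of $N'$ with tag $\tau_*$ are a copy of those of $N$, so $N'$ is
unsatisfiable. For $i\ne j$ the tag $\tau_i$ is not an instance of $\tau_j$. As
all heads are non-empty and each $N_i$ is inter-reduced, $N'$ is inter-reduced.

Tags share no variables with the old arguments. So an inference from $N'$ is an
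inference of the same kind from $N$, together with a unification of tags. If
all premises come from one $N_i$, the conclusion carries a variant of $\tau_i$
throughout, and we copy its reduction to $0$ by $N_i$. If they come from $N_i$
and $N_j$ with $i\ne j$, then positions $i$ and $j$ force both tag variables to
become $o$. The conclusion carries $\tau_*$ throughout, and we copy its
reduction to $0$ by $N$.
\qed\end{proof}

\subsection*{Maximal atoms}

\begin{theorem}\label{th:max}
There is an unsatisfiable set, with no function symbols other than one
constant, which is stuck for half-maximal overlaps.
\end{theorem}
\begin{proof}
We build a propositional set and apply Lemma~\ref{lem:tags}. Take atoms
$W\succ U\succ V$. For each of the six pairs
\[ (f,g)\in\{W,\;W+1\}\times\{U+1,\;V+1,\;U+V+1\} \]
take three new atoms $A\succ B\succ C\succ W$, and form a \emph{block} of five
polynomials. With $G$ denoting the greatest atom of $g$, they are
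\begin{align*}
p_A&=Af, & q_A&=(A+1)\,C\,g, & r&=C(f+g),\\
p_B&=Bf, & q_B&=(B+1)(C+f)\,g.
\end{align*}
These are triangular products. For $D\in\{A,B\}$, the heads of $p_D$, $q_D$ and
$r$ are $DW$, $DCG$ and $CW$. Let $N$ be the union of the six blocks, and extend
$\succ$ to a total ordering.

The set $N$ is unsatisfiable. The two choices of $f$ sum to $1$, and so do the
three choices of $g$. Hence in any interpretation some block has $f=g=1$. In
that block $p_A$ and $p_B$ force $A=B=0$. Then $q_A$ forces $C=0$, while $q_B$
forces $C=1$.

Each singleton subset of $N$ is stuck by Lemma~\ref{lem:product}, since every
conclusion from it is a multiple of its member. It remains to consider
half-maximal overlaps between different members. The greatest atom of a head is
one of the atoms $A,B,C$ of its block. So both premises lie in one block, and
they are $p_D,q_D$ or $q_D,r$ for some $D\in\{A,B\}$. For both values of $D$,
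using $(f+1)f=0$,
\begin{equation}\label{eq:key}
(f+1)\,q_D=(D+1)\,C\,(f+1)\,g=(D+1)\,g\,r .
\end{equation}
Put $\varepsilon=W+f+1$, which is $0$ or $1$.

\smallskip\noindent\textbf{Case 1.} The premises are $q_D$ and $r$.
By~\eqref{eq:key}, the critical pair is
\[ Wq_D+DG\,r=\varepsilon\,q_D+\bigl(DG+(D+1)g\bigr)\,r . \]
The coefficient of $r$ contains neither $C$ nor $W$. Expanding it gives summands
with distinct tops, all containing $W$, whereas the top of $q_D$ does not
contain $W$. By Lemma~\ref{lem:peel} the critical pair rewrites to $0$.

\smallskip\noindent\textbf{Case 2.} The premises are $p_D$ and $q_D$.
By~\eqref{eq:key},
\[ C(g+1)\,p_D+(f+1)\,q_D=DC(f+g)+C(f+1)g=(D+g)\,r . \]
Hence the critical pair is
\[ CG\,p_D+Wq_D=C(G+g+1)\,p_D+\varepsilon\,q_D+(D+g)\,r . \]
The polynomial $G+g+1$ is $0$ or $V$. So the first term contributes at most the
top $DCWV$, and the second at most the top $DCG$. The third contributes $DCW$
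and the monomials $CWt$ with $t\in g$. These are pairwise distinct, and again
the critical pair rewrites to $0$.

\smallskip\noindent Thus $N$ is closed, and Lemma~\ref{lem:tags} applies to its
partition into singletons.
\qed\end{proof}

The same set is stuck if the overlapped atom must be maximal in both premises,
as this only removes inferences. Note where information is lost. In Case~2 with
$D=A$, the premises would rewrite the critical pair to $Cfg$, and it is the use
of $r$ that leads to $0$.

\subsection*{Single overlaps}

Here the distinction between closures and their instances is essential. Take
one constant $o$ and unary predicates $A,B,C$, with an atom ordering in which
all $A$-atoms are above all $B$-atoms and these are above all $C$-atoms. Every
polynomial $P$ has exactly one ground instance, its \emph{image} $\bar P$, a
polynomial in $a=A(o)$, $b=B(o)$ and $c=C(o)$. Put
\[ F_0=B(y)+C(y)+1,\qquad F_1=B(y)(C(z)+1),\qquad F_2=(B(y)+1)C(z). \]
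Their images satisfy $\bar F_0+\bar F_1+\bar F_2=1$, and $\bar F_i\bar F_j=0$
for $i\ne j$. Let $N$ consist of the seventeen polynomials
\begin{align*}
p_{\varepsilon,i}&=(A(x)+\varepsilon)\,F_i
  &&\varepsilon\in\{0,1\},\ i\in\{0,1,2\},\\
r&=(A(x)+B(x))\,(A(x')+B(x')+1),\\
d_R&=R(x)R(y)+R(x)
  &&R\in\{A,B,C\},\\
e_M&=\textstyle\prod_{R\in M}R(x_R)+\prod_{R\in M}R(y_R)
  &&\emptyset\ne M\subseteq\{A,B,C\}.
\end{align*}
Let $E$ be the set of all $d_R$ and $e_M$. Both monomials of $e_M$ are heads,
since a renaming exchanges them. The images of $r$ and of all members of $E$
are $0$. The polynomials $r$ and $p_{\varepsilon,i}$ are triangular products,
and so are the images $\bar p_{\varepsilon,i}$.

\begin{lemma}\label{lem:image}
If $\bar P=0$, then $E$ rewrites $P$ to $0$. If $\bar P$ is a multiple of
$\bar p_{\varepsilon,i}$, then $E\cup\{p_{\varepsilon,i}\}$ rewrites $P$ to $0$.
\end{lemma}
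\begin{proof}
Let $Q$ be a normal form of $P$ with respect to the set in question. Rewriting
preserves the hypothesis on the image. As no $d_R$ applies, no monomial of $Q$
has two atoms with the same predicate. As no $e_M$ applies, no two monomials of
$Q$ have the same set of predicates. So the monomials of $Q$ correspond
bijectively to those of $\bar Q$, and it suffices to show $\bar Q=0$. This is
given in the first case. In the second, the head of $p_{\varepsilon,i}$ has
pairwise distinct variables, so it matches within any monomial that has the
required predicates. Hence no monomial of $\bar Q$ contains the head of
$\bar p_{\varepsilon,i}$, and $\bar Q=0$ by Lemma~\ref{lem:product}.
\qed\end{proof}

\begin{theorem}\label{th:single}
There is an unsatisfiable set, with no function symbols other than one
constant, which is stuck for single overlaps.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:tags} to the partition of $N$ into $E$ and seven
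singletons. The images of the $p_{\varepsilon,i}$ sum to $1$, so $N$ is
unsatisfiable.

First consider any single overlap between two of the seven triangular products.
In each product, every factor has exactly one variable, and different factors
have different variables. Unifying two pivots therefore identifies one pair of
variables, and the instantiated premises are variants
\[ p=(X+\ell)\,K\qquad\text{and}\qquad q=(X+\ell')\,K' \]
of the original ones. Here $K$ and $K'$ share no variable with each other or
with $X,\ell,\ell'$. By Lemma~\ref{lem:parents}, the premises rewrite the
critical pair $S$ to
\begin{equation}\label{eq:H}
H=(\ell+\ell')\,K\,K' .
\end{equation}

Each singleton is stuck. Idempotence is covered by Lemma~\ref{lem:product}. The
only factoring that identifies distinct atoms sets $x=x'$ in $r$, and it yields
$0$. In an overlap of a product with its own copy we have $\ell=\ell'$ and
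$H=0$, unless the first factor of $r$ meets the second. In that case $H$ is a
variant of $r$, and $r$ rewrites it to $0$.

The set $E$ is stuck too. All conclusions from it have image $0$, so it is closed
by Lemma~\ref{lem:image}. The rule $d_R$ needs two $R$-atoms in one monomial,
which no other member of $E$ has. The rule $e_M$ needs two monomials of equal
degree, so it does not rewrite any $d_R$. If it rewrites $e_{M'}$, the
multiplier $h$ lies in both monomials of $e_{M'}$, so $h=1$ and $M=M'$.

It remains to show that $N$ is closed. If one premise of an overlap is in
$E\cup\{r\}$, then $\bar S$ is a multiple of the image of the other premise, and
Lemma~\ref{lem:image} applies. So let the premises be $p_{\varepsilon,i}$ and
$p_{\varepsilon',j}$. If $\bar H=0$ in~\eqref{eq:H}, we are done by the same
lemma. Assume $\bar H\ne0$.

\smallskip\noindent\textbf{Case 1.} $X$ is an $A$-atom. Then
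$\bar H=(\varepsilon+\varepsilon')\bar F_i\bar F_j$, so
$\varepsilon\ne\varepsilon'$, $i=j$ and $H=KK'$. Take $K=F_i$, and let $t$ be
$1$, $B(y)$ or $C(z)$, for $i=0,1,2$ respectively. Then $t$ is a monomial of $K$
other than its head, and $\bar t\bar F_i=\bar F_i$. So $tq$ is one of the
summands in the expansion~\eqref{eq:parents} of $S$.

The polynomial $\tilde q=q+K'=(X+\varepsilon)K'$ is a variant of
$p_{\varepsilon,i}$ and has the same head as $q$. Substituting
$tq=t\tilde q+tK'$ in~\eqref{eq:parents} leaves the tops unchanged, and $tK'$
does not contain $X$. By Lemma~\ref{lem:peel}, $S\rto KK'+tK'$. This polynomial
has image $\bar F_i+\bar F_i=0$, so it rewrites to $0$ by
Lemma~\ref{lem:image}.

\smallskip\noindent\textbf{Case 2.} $X$ is a $B$-atom or a $C$-atom. Then
$\bar H$ has the factor $(a+\varepsilon)(a+\varepsilon')$, so
$\varepsilon=\varepsilon'$. If $i=j$, then $\ell=\ell'$. If $\{i,j\}=\{1,2\}$,
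then $\bar H$ has the factor $c(c+1)$ or $b(b+1)$. Both contradict
$\bar H\ne0$. By symmetry we may assume $i=0$ and $j\in\{1,2\}$, and then
$X=B(y)$. Write $F_j=(B(y)+\delta+1)(C(z)+\delta)$ with $\delta\in\{0,1\}$. Then
$\ell+\ell'=C(y)+\delta$, and
\[ H=\Gamma\,(A(x)+\varepsilon)(A(x')+\varepsilon),
   \qquad\text{where }\Gamma=(C(y)+\delta)(C(z)+\delta). \]
Consider the following instances of $p_{\varepsilon,0}$ and $p_{\varepsilon,j}$:
\begin{align*}
s&=(A(x)+\varepsilon)\,(B(x')+C(x')+1),\\
s'&=(A(x')+\varepsilon)\,(B(x)+\delta+1)\,(C(z)+\delta).
\end{align*}
We have $H=\Gamma T+\Gamma r+\Gamma s+(C(y)+\delta)\,s'$, where
\[ T=(A(x)+\varepsilon)(A(x')+\varepsilon)+r+s
     +(A(x')+\varepsilon)(B(x)+\delta+1). \]
Expanding the coefficients of $r$, $s$ and $s'$ gives $N$-summands with pairwise
distinct tops. Apart from their $C$-atoms, these tops are $A(x)A(x')$,
$A(x)B(x')$ and $A(x')B(x)$ respectively. Each of these three monomials arises
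exactly twice in the expansion of $T$ and cancels, and $T$ has degree at most
two. So no top occurs in $\Gamma T$, and Lemma~\ref{lem:peel} gives
$H\rto\Gamma T$. Finally,
\[ \bar T=(a+\varepsilon)\bigl(1+(b+c+1)+(b+\delta+1)\bigr)
         =(a+\varepsilon)(c+\delta+1), \]
and $\bar\Gamma=c+\delta$. Hence $\Gamma T$ has image $0$, and it rewrites to $0$
by Lemma~\ref{lem:image}.
\qed\end{proof}

\noindent\emph{Remark:} This section uses only that the ordering on multisets
of atoms is well-founded, stable and compatible with union, extends the atom
ordering, and has the empty multiset as least element. Theorems~\ref{th:max}
and~\ref{th:single} therefore also hold if monomials are compared by degree
first.

\section{Conclusion and future work}\label{sec:concl}

We have answered the two questions of Problem~36 for the Kapur--Narendran
procedure. Neither single overlaps nor overlaps on maximal atoms are sufficient
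when a critical pair may be replaced by an arbitrary normal form. Without
simplification, single overlaps on the maximal atom of one premise do suffice.
With elimination in place of overlaps, it suffices to unify atoms that are
maximal in all premises, and closure redundancy then justifies all forward
rewriting and all encompassing backward rewriting.

Our counterexamples exhibit one failing run each, and that run chooses among
the applicable rules monomial by monomial. They do not decide whether the
restricted procedures are complete for a particular normalisation strategy,
such as always using the first applicable rule in a fixed list. Another task is
to extend closure redundancy for polynomials to logic with equality.

\end{document}
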